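\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\def\R{\mathbb R}
\def\Sing{\mathrm{Sing}}
\def\Reg{\mathrm{Reg}}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\K{\mathcal K}
\def\q{\mathsf q}

\begin{document}
\title{Pressure gaps on arbitrary rank 1 manifolds of nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pressure gap criterion for every closed rank 1 manifold of nonpositive curvature, with no assumption on the singular set or on the curvature near it. A potential has a pressure gap if it decays towards the singular set like a power greater than one of the angle between the stable and unstable bundles. This range of exponents is optimal. For analytic metrics, a small multiple of the first power is allowed. We also find exact thresholds at the critical rate of decay, and answer a question of Chen, Kao and Park on phase transitions.
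\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed connected rank 1 manifold of nonpositive curvature and dimension $n$. Let $(f_t)$ be its geodesic flow, and suppose that the singular set $\Sing\subset T^1M$ is nonempty. A continuous potential $\vp\colon T^1M\to\R$ has a \emph{pressure gap} if $P(\Sing,\vp)<P(\vp)$. Burns, Climenhaga, Fisher and Thompson \cite{BCFT} proved that a H\"older potential with a pressure gap has a unique equilibrium state. They also established the gap for potentials that are locally constant near $\Sing$.

Chen, Kao and Park \cite[Theorem A]{CKP} replaced local constancy by a rate of decay towards $\Sing$. Their theorem requires $\Sing$ to come from flat tori of codimension 1, and the curvature to vanish there to a prescribed finite order. We remove both requirements, and then study the critical rate, which their theorem excludes.

\subsection*{Setting}
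The metric is $C^\infty$ unless we say otherwise. Let $\U(v)\geq0$ be the shape operator of the unstable horosphere of $v$, acting on $v^\perp$, and put
\[
\kappa(v):=\text{the least eigenvalue of }\U(v)+\U(-v).
\]
This continuous function vanishes exactly on $\Sing$, and is comparable to the angle between $E^s(v)$ and $E^u(v)$.

Write $\Phi(v,t)=\int_0^t\vp(f_sv)\,ds$, and define $\Psi$ from a potential $\psi$ in the same way. We say that $\psi$ has the \emph{Bowen property near $\Sing$} if there are a neighborhood $V$ of $\Sing$ and $\ep,C>0$ such that $|\Psi(v,t)-\Psi(w,t)|\leq C$ whenever the two orbit segments lie in $V$ and stay $\ep$-close. Our condition on $\vp|_{\Sing}$ is the following.
\begin{enumerate}
\item[(P)] On $\Sing$, $\vp$ equals a continuous potential $\psi$ with the Bowen property near $\Sing$.
\end{enumerate}
The basic case is that of constant $\psi$.

\subsection*{General results for pressure gaps}

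\begin{thmx}[Pressure gap criterion]\label{A}
Let $M$ be any closed rank 1 manifold of nonpositive curvature, and let $\vp$ satisfy \textup{(P)}.
\begin{enumerate}
\item If $\vp-\psi\geq-C\kappa^{1+\ep}$ near $\Sing$ for some $C,\ep>0$, then $\vp$ has a pressure gap.
\item If the metric is real analytic, there is $q_0=q_0(M)>0$ such that $\vp$ has a pressure gap whenever $\vp-\psi\geq-q_0\kappa$ near $\Sing$.
\end{enumerate}
\end{thmx}

On a surface, the geometric potential $\vp^u(v)=-\frac{d}{dt}\big|_{t=0}\log\det(df_t|_{E^u(v)})$ satisfies $|\vp^u|\leq C\kappa$; see \eqref{surf}. This gives the following.

\begin{cor*}
On every closed rank 1 surface of nonpositive curvature, a potential that vanishes on $\Sing$ and satisfies $\vp\geq-C|\vp^u|^{1+\ep}$ near $\Sing$ has a pressure gap.
\end{cor*}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{A} contains \cite[Theorem B]{BCFT}. Unlike \cite[Theorem A]{CKP}, it allows $\Sing$ to have positive entropy, as in Gromov's example, and it allows curvature that vanishes to infinite order.
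\item Part (1) is false for $\ep=0$, since $P(\vp^u)=0=P(\Sing,\vp^u)$ on surfaces.
\item Some condition on $\vp|_{\Sing}$ is necessary; see \cite[Section 10.1]{BCFT}.
\end{enumerate}
\end{rem}

As in \cite{CKP}, a \emph{phase transition} is a point at which $q\mapsto P(q\vp)$ is not differentiable.

\begin{thmx}[No phase transition]\label{B}
Let $\vp$ be H\"older and satisfy \textup{(P)}. Suppose that $|\vp-\psi|\leq C\kappa^{1+\ep}$ near $\Sing$, or that the metric is analytic and $\vp-\psi=o(\kappa)$ at $\Sing$. Then $q\vp$ has a unique equilibrium state for every $q\in\R$, and $\vp$ has no phase transition.
\end{thmx}

\subsection*{Results at the critical rate}
An exact threshold appears when decay is measured by exit times. Fix an open neighborhood $U$ of $\Sing$, and let
\[
\tau(v):=\inf\{|s|:f_sv\notin U\}\in[0,\infty].
\]
We call $U$ \emph{tight} if, in the universal cover, all orbit segments contained in $U$ stay within a uniformly bounded distance of singular ones. Let $Z_j=e^{-jP(\Sing,\vp)}\Lambda_j(\Sing,\vp)$ be the normalized partition sums of $\Sing$ (see Section \ref{s:prelim}). They always satisfy $\inf_jZ_j>0$.

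\begin{thmx}[Exact threshold]\label{C}
Let $\vp$ satisfy \textup{(P)}. Let $\omega\colon[0,\infty]\to[0,\infty)$ be continuous and nonincreasing with $\omega(\infty)=0$, and set
\[
\Sigma:=\sum_{j\geq1}Z_j\exp\Big(-2\int_0^{j/2}\omega(s)\,ds\Big).
\]
\begin{enumerate}
\item If $\Sigma=\infty$ and $\vp-\psi\geq-\omega(\tau)$ near $\Sing$, then $\vp$ has a pressure gap. On every $M$ this applies to $\omega(s)=1/(2+2s)$.
\item If $\Sigma<\infty$ and $U$ is tight, there is $\beta=\beta(\psi,\omega,U)$ such that $\vp$ has no pressure gap whenever $\vp-\psi\leq-\omega(\tau)-\beta\mathbf 1_{\{\tau\leq2\}}$ on $T^1M$.
\end{enumerate}
\end{thmx}

We now recall the manifolds of \cite{CKP}. Their metric is $C^{m+2}$ with $m>0$. It is negatively curved outside a \emph{core}, which is a totally geodesic flat torus $T_0$ of codimension 1 or a flat strip $T_0\times[-1,1]$. The singular vectors are those tangent to the tori of the core. Let $x$ be the signed distance to the core, and $\phi$ the angle between a vector and the hypersurfaces parallel to $T_0$. The manifold is of
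\begin{itemize}
\item \emph{Type 1} if, near the core, the curvatures of planes containing $\partial/\partial x$ lie between $-C_1|x|^m$ and $-C_2|x|^m$, where $C_1,C_2>0$;
\item \emph{Type 2} if it is a surface on which the same lower bound holds, and the upper bound holds over some arc of $T_0$.
\end{itemize}
Let $ds$ be the differential of the nearest point projection to the core, and extend potentials to $TM$ by positive homogeneity of degree one. The symbol $\approx$ means equality up to bounded positive factors.

\begin{thmx}[Type 1 and Type 2 manifolds]\label{D}
Let $M$ be of Type 1 or 2.
\begin{enumerate}
\item There is $c_0=c_0(M)>0$ with the following property. Suppose that $\vp|_{\Sing}$ is constant (Type 1) or factors through $T^1T_0$ (Type 2). If
\[
\vp(v)-\vp(ds(v))\geq-c_0\big(|x_v|^{\frac m2}+|\phi_v|^{\frac m{m+2}}\big)
\]
for all $v$ near $\Sing$ with $x_v>0$, then $\vp$ has a pressure gap.
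\item Let $a,b>0$, with $a\leq\frac m2$ or $b\leq\frac m{m+2}$. If $\vp<0$ off $\Sing$ and $-\vp\approx|x|^a+|\phi|^b$ near $\Sing$, then $P(q\vp)=P(\Sing,q\vp)=0$ for all large $q$. Some H\"older potential of this kind has a phase transition.
\end{enumerate}
\end{thmx}

\begin{rem}
Part (1) contains \cite[Theorem A]{CKP}, which needs both exponents to be strictly larger. Part (2) gives a positive answer to the Question in \cite[Section 1]{CKP}, which asks for phase transitions on the boundary of the quadrant $\{a>\frac m2,\ b>\frac m{m+2}\}$.

On these manifolds a thin collar $U$ of the core is tight, $\tau$ is continuous, and $Z_j\approx j^{n-2}$ for $\psi=0$ (Section \ref{s:type}). By Theorem \ref{C}, the condition ``$\vp=-c/(1+\tau)$ near $\Sing$'' forces a pressure gap if and only if $c\leq(n-1)/2$. In particular, the constant $1/2$ in Theorem \ref{C}(1) is optimal.
\end{rem}

For surfaces we find the best universal constant in front of the geometric potential.

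\begin{thmx}[Surfaces]\label{E}
\begin{enumerate}
\item Let $M$ be a smooth surface with a closed singular geodesic, and let $0<q<\frac15$. If $\vp=0$ on $\Sing$ and $\vp\geq q\vp^u$ near $\Sing$, then $\vp$ has a pressure gap.
\item There is such a surface on which, for every $q>\frac15$, some potential equal to $q\vp^u$ near $\Sing$ has no pressure gap.
\end{enumerate}
\end{thmx}

Katok asked whether all singular geodesics of a surface are closed; see \cite{RRW}. We do not settle the case $q=\frac15$, nor the following.

\begin{question*}
Does Theorem \ref{A}(2) hold for every $C^\infty$ metric?
\end{question*}

\subsection*{Historical remarks}
The entropy gap is due to Knieper \cite{Kn}. The direct proof in \cite{BCFT} was adapted to manifolds without focal points in \cite{CKP21} and to flat cone surfaces in \cite{CCESW}, again for locally constant potentials. From \cite{BCFT} we take the specification theorem and the approximation of singular segments by regular ones. The bouncing geodesics used for Theorems \ref{D}(1) and \ref{E}(1) come from \cite{CKP}.

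The principle that a divergent series over excursions produces a gap goes back to Hofbauer \cite{Ho} for shifts, and to Dal'bo, Otal and Peign\'e \cite{DOP} for cusps. For intermittent maps, the relation between decay exponents and phase transitions is analyzed in \cite{CIR}. Curvatures of horocycles near flat geodesics were estimated by Gerber and Wilkinson \cite{GW}. Our main new ingredient is Proposition \ref{key}, which bounds $\kappa$ along any geodesic at bounded distance from a singular one.

\subsection*{Outline of the paper}
Sections \ref{s:prelim} and \ref{s:prep} contain background and state the key inequality, which is proved in Section \ref{s:key}. Section \ref{s:type} gives estimates for Types 1 and 2. Section \ref{s:gap} proves Theorems \ref{A}, \ref{B}, \ref{C}(1) and \ref{D}(1) from an abstract criterion. Section \ref{s:nogap} proves Theorems \ref{C}(2) and \ref{D}(2), and Section \ref{s:surf} proves Theorem \ref{E}.

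\section{Preliminaries}\label{s:prelim}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Geometry}
We use convexity of distance functions on the universal cover $\widetilde M$, and the flat strip theorem; see \cite{Ba}. A vector $v$ is singular if $\gamma_v$ carries a nonzero orthogonal parallel Jacobi field. The other vectors form the set $\Reg$.

Along a geodesic $\gamma$, let $\K Z=R(Z,\gamma')\gamma'$ and
\[
\q(Z):=|Z'|^2-\langle\K Z,Z\rangle\geq0.
\]
The Riccati equation $\U'+\U^2+\K=0$ gives $\langle\U Z,Z\rangle'=\q(Z)-|Z'-\U Z|^2$ for $Z\perp\gamma'$. Integrate this along $\gamma$ from $a$ to $s$, and along the reversed geodesic from $b$ to $s$. Since the orthogonal part $Z^\perp$ of any field satisfies $\q(Z^\perp)\leq\q(Z)$, we get
\begin{equation}\label{index}
\kappa(\gamma'(s))\,|Z^\perp(s)|^2\leq\int_a^b\q(Z)\qquad(a<s<b)
\end{equation}
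for every continuous piecewise $C^1$ field $Z$ that vanishes at $a$ and $b$.

On a surface of Gaussian curvature $K$, write $k^u=\U(v)$ and $k^s=\U(-v)$, so that $\kappa=k^u+k^s$. The Jacobi and Riccati equations give
\begin{equation}\label{surf}
\vp^u=-k^u\frac{1-K}{1+(k^u)^2},\qquad\int_0^t\vp^u=-\int_0^tk^u+O(1),\qquad\kappa'=(k^s-k^u)\kappa.
\end{equation}

Let $\lambda(v)$ be the smaller of the least eigenvalues of $\U(v)$ and $\U(-v)$, and let $\Reg(\eta)=\{\lambda\geq\eta\}$. The function $\lambda$ is continuous, vanishes on $\Sing$, and is positive on regular closed geodesics.

\subsection{Thermodynamic formalism}
We use Knieper's metric on $T^1M$. Its Bowen metrics are $d_t(v,w)=\max_{0\leq s\leq t+1}d(\gamma_v(s),\gamma_w(s))$, with balls $B_t(v,\rho)$. Fix $\delta\in(0,1)$ smaller than half the injectivity radius. For $A\subset T^1M$, put
\[
\Lambda_t(A,\vp):=\sup\Big\{\sum_{v\in E}e^{\Phi(v,t)}:E\subset A\text{ is }(t,\delta)\text{-separated}\Big\}.
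\]
We quote two facts from \cite[Section 2.4 and Theorem 4.1]{BCFT}.
\begin{itemize}
\item \emph{Uniform density.} For every $\ep>0$ there is $R$ such that all balls of intrinsic radius $R$ in stable and unstable leaves are $\ep$-dense in $T^1M$.
\item \emph{Specification.} For all $\eta,\rho>0$ there is $\T\geq1$ with the following property. Given finitely many segments $(w_i,t_i)$ with $w_i,f_{t_i}w_i\in\Reg(\eta)$, there is $u$ with $f_{T_i}u\in B_{t_i}(w_i,\rho)$ for all $i$, where $T_i=\sum_{l<i}(t_l+\T)$.
\end{itemize}
As in \cite{CKP}, we use this theory also for the $C^{m+2}$ metrics of Types 1 and 2. Our own arguments need higher smoothness only in Sections \ref{s:key} and \ref{s:surf}.

\section{Preparation for the pressure gap results}\label{s:prep}

\subsection{Shadowing at bounded distance}
We say that $w$ \emph{$(t,R)$-follows} $v$ if their geodesics have lifts with $d(\gamma_v(s),\gamma_w(s))\leq R$ for $0\leq s\leq t$. Thus $U$ is tight if, for some $R$, every orbit segment $(w,t)$ in $U$ $(t,R)$-follows a singular vector. The next three lemmas are versions of the arguments in \cite[Section 8]{BCFT}.

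\begin{lem}\label{near}
For every $R$ and every neighborhood $V$ of $\Sing$ there is $L$ such that, if $w$ $(t,R)$-follows a singular vector, then $f_sw\in V$ for $L\leq s\leq t-L$.
\end{lem}
\begin{proof}
Otherwise a limit gives a regular geodesic at bounded distance from a singular one for all time. The two have the same image or bound a flat strip, and both cases contradict regularity.
\end{proof}

\begin{lem}\label{reg}
There are $\eta_0,R_0>0$ such that, for all large $t$, every $v$ is $(t,R_0)$-followed by a vector $w=\Pi_t(v)$ with $w,f_tw\in\Reg(\eta_0)$.
\end{lem}
\begin{proof}
Choose $\eta_0$ with $\{\lambda>2\eta_0\}\neq\emptyset$, and $R$ such that all stable and unstable $R$-balls meet this set. Take $v'\in W^s_R(v)\cap\Reg(2\eta_0)$, and then $w$ with $f_tw\in W^u_R(f_tv')\cap\Reg(2\eta_0)$. Then $w$ $(t,2R)$-follows $v$. Suppose that $\lambda(w)<\eta_0$ along a sequence with $t\to\infty$. In the limit, $v'$ is regular, $w\neq v'$ lies on its unstable leaf, and their geodesics stay within distance $R$ for all time. This contradicts the flat strip theorem.
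\end{proof}

\begin{lem}\label{count}
Let $E$ be $(t,\ep)$-separated, and let $\Pi\colon E\to T^1M$ be such that $\Pi(v)$ $(t,R)$-follows $v$. Then $E$ splits into at most $N(R,\ep)$ subsets, on each of which $\Pi$ is injective with $(t,\delta)$-separated image.
\end{lem}
\begin{proof}
Join $v,v'\in E$ if $d_t(\Pi v,\Pi v')<\delta$. In that case a lift of $\gamma_{v'}$ lies within $2R+3$ of a fixed lift of $\gamma_v$ at times $0$ and $t+1$. By convexity, two lifts that are $\ep$-close at both times are $\ep$-close in between. Hence the degrees of this graph are bounded in terms of $R$ and $\ep$, and so is its chromatic number.
\end{proof}

Taking $\Pi=\mathrm{id}$ shows that pressures can be computed at the fixed scale $\delta$. Moreover, there is a constant $N\geq1$ such that
\begin{equation}\label{sub}
\Lambda_{s+t}(A\cap f_{-s}B,\vp)\leq N\Lambda_s(A,\vp)\Lambda_t(B,\vp)
\end{equation}
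for all $A,B,s,t,\vp$. Indeed, let $E\subset A\cap f_{-s}B$ be $(s+t,\delta)$-separated. Choose a maximal $(s,\delta/2)$-separated subset of $E$ and a maximal $(t,\delta/2)$-separated subset of $f_sE$, each greedily in order of decreasing weight. Every $v\in E$ is then assigned a pair of $\delta/2$-close chosen points of no smaller weight, and this assignment is injective. Lemma \ref{count} returns us to the scale $\delta$.

By \eqref{sub} and Fekete's lemma,
\begin{equation}\label{lower}
Z_j\geq N^{-1},\qquad Z_j=e^{o(j)},\qquad\Lambda_j(T^1M,\vp)\geq N^{-1}e^{jP(\vp)}.
\end{equation}

\begin{lem}\label{bowen}
Let $\psi$ have the Bowen property near $\Sing$. If $w$ $(t,R)$-follows $v\in\Sing$, then $|\Psi(w,t)-\Psi(v,t)|\leq C(R,\psi)$.
\end{lem}
\begin{proof}
We may assume that $t$ is large. Let $p_r$ and $q_r$, $0\leq r\leq1$, be the geodesics from $\gamma_v(0)$ to $\gamma_w(0)$ and from $\gamma_v(t)$ to $\gamma_w(t)$. Let $\gamma_r$ be the unit speed geodesic from $p_r$ to $q_r$. By convexity, $d(\gamma_r(s),\gamma_{r'}(s))\leq3R|r-r'|$ for $0\leq s\leq t-2R$. By Lemma \ref{near}, each $\gamma_r'$ lies in the neighborhood where the Bowen property holds, except for a bounded time at each end. Now pass from $r=0$ to $r=1$ in a bounded number of small steps.
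\end{proof}

\subsection{Key inequality}
Theorem \ref{A} rests on the following estimate.

\begin{prop}[Key inequality]\label{key}
Let $R\geq1$ and $t\geq2$, and suppose that $w$ $(t,R)$-follows a singular vector.
\begin{enumerate}
\item For every $\ep>0$, we have $\int_0^t\kappa(f_sw)^{1+\ep}\,ds\leq C(R,\ep)$.
\item If the metric is analytic, then $\int_0^t\kappa(f_sw)\,ds\leq C(R)\log t$.
\end{enumerate}
\end{prop}

We apply \eqref{index} to two test fields. Where $\gamma_w$ is very close to the singular geodesic, we use the parallel Jacobi field of the latter. Elsewhere we use the field that points towards the singular geodesic.

\section{Estimates for general rank 1 manifolds}\label{s:key}

Let $v\in\Sing$ be the vector followed by $w$, and work with the corresponding lifts. Write $\gamma=\gamma_w$. Let $r\mapsto\sigma(r,s)$, $0\leq r\leq1$, be the geodesic from $\gamma(s)$ to the nearest point of $\gamma_v(\R)$. Put
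\[
Y(s)=\partial_r\sigma(0,s),\qquad D=|Y|\leq R,\qquad H=D^2/2.
\]
The function $D$ is convex, and $H$ is smooth and convex.

\begin{lem}\label{remez}
For every integer $k\geq1$ and every $h\in(0,1]$,
\[
\q(Y)\leq C(R,k)\,(h^{-1}H''+h^k).
\]
If the metric is analytic, then $\q(Y)\leq C(R)H''$.
\end{lem}
\begin{proof}
Let $W=\partial_s\sigma$. The second variation formula for the energy gives
\[
H''(s)=\int_0^1Q(r)\,dr,\qquad Q=|\nabla_rW|^2-\langle R(W,\partial_r\sigma)\partial_r\sigma,W\rangle\geq0.
\]
The boundary term at $r=0$ vanishes because $\gamma$ is a geodesic. The one at $r=1$ vanishes because $\nabla_sW$ is tangent to $\gamma_v$ there. Since $\nabla_rW=Y'$ at $r=0$, we have $Q(0)=\q(Y)$.

The function $Q=Q(r,z)$ is determined by a parameter $z$ with three components: the unit vector tangent to $\gamma_v$ at $\sigma(1,s)$, the normal vector whose exponential is $\gamma(s)$, and $\gamma'(s)$. Modulo deck transformations, the triples whose normal vector has length at most $R$ form a compact subset of a manifold. The normal exponential map of a geodesic in $\widetilde M$ is a diffeomorphism. Hence $Q$ is smooth in $(r,z)$, and analytic if the metric is.

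In the smooth case, $Q$ differs on $[0,h]$ by $O(h^k)$ from its Taylor polynomial $p$ of degree $k-1$, uniformly in $z$. By equivalence of norms on polynomials,
\[
Q(0)=p(0)\leq\frac Ch\int_0^h|p|\leq\frac Ch\int_0^1Q+Ch^k.
\]

In the analytic case we use Bautin's ideal argument; compare \cite{FY}. Near a point $(0,z_0)$, write $Q=\sum_ia_i(z)r^i$. The ring of analytic germs at $z_0$ is Noetherian, so the ideal $I$ generated by all the $a_i$ is generated by $a_0,\dots,a_k$ for some $k$. Let $\mathcal O$ be the ring of analytic germs at $(0,z_0)$. The germ $\sum_{i>k}a_ir^{i-k-1}$ belongs to $I\mathcal O+r^j\mathcal O$ for every $j$. By Krull's intersection theorem it belongs to $I\mathcal O$. Thus, with $A(z)=\max_{i\leq k}|a_i(z)|$,
\[
\Big|Q-\sum_{i\leq k}a_ir^i\Big|\leq CA(z)|r|^{k+1}
\]
near $(0,z_0)$. For a fixed small $h$ and all $z$ near $z_0$, it follows that
\[
\int_0^1Q\geq\int_0^h|Q|\geq(ch^{k+1}-Ch^{k+2})A(z)\geq c'Q(0,z).
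\]
Compactness finishes the proof.
\end{proof}

From now on let $\theta>0$ be arbitrary. If the metric is analytic, we also allow $\theta=0$.

\begin{lem}\label{local}
Let $S\geq1$, and let $[a,b]\subset[0,t]$ have length at most $2S$. Assume either that
\begin{enumerate}
\item[(i)] $D\leq2S^{-2}$ on $[a,b]$, and put $\varrho=1$; or that
\item[(ii)] $D\geq S^{-2}$ on $[a,b]$, and put $\varrho=H^{-2}$.
\end{enumerate}
Then for $a+2R\leq s\leq b-2R$,
\[
\kappa(f_sw)\leq C(R,\theta)\,S^\theta\bigg(\frac{\varrho(s)}{\int_a^s\varrho}+\frac{\varrho(s)}{\int_s^b\varrho}\bigg).
\]
\end{lem}
\begin{proof}
(i) Since $\kappa$ is bounded, we may assume that $S$ is large. Take a unit orthogonal parallel Jacobi field along $\gamma_v$. Extend it to a unit field $V$ on $\widetilde M$ by parallel transport along the geodesics normal to $\gamma_v$. The quantity $\q(V)+\langle V,\gamma'\rangle^2$ is a function of $\gamma'(s)$. It is uniformly Lipschitz over the $R$-neighborhood of $\gamma_v$, and vanishes on vectors tangent to $\gamma_v$.

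Both endpoints of any unit subsegment of $\gamma|_{[a,b]}$ lie within $2S^{-2}$ of $\gamma_v$. So $\gamma'$ stays within $CS^{-2}$ of the vectors tangent to $\gamma_v$. Therefore $\q(V)\leq CS^{-2}$ and $|V^\perp|^2\geq\frac12$. Apply \eqref{index} to $\zeta V$, where $\zeta$ is the tent function with $\zeta(a)=\zeta(b)=0$ and $\zeta(s)=1$. This gives $\kappa(f_sw)\leq C\big(\frac1{s-a}+\frac1{b-s}+\frac1S\big)$, as required.

(ii) Let $e=Y/D$. Then $\langle e,\gamma'\rangle=-D'$, and convexity gives $|D'(s)|\leq\frac12$. Hence $|e^\perp(s)|^2\geq\frac12$. Also $\q(Y)=D'^2+D^2\q(e)$. Use Lemma \ref{remez} with $h=S^{-\theta}$ and $k\theta\geq6$, or use its analytic version if $\theta=0$. We obtain
\[
\q(e)\leq C\big(S^\theta H''/H+S^{-2}\big).
\]
Let $\zeta$ vanish at $a$ and $b$. Then $\q(\zeta e)=\zeta'^2+\zeta^2\q(e)$ and $\int\zeta^2\leq4S^2\int\zeta'^2$. Writing $\zeta=H\chi$, we deduce from \eqref{index} that
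\[
\kappa(f_sw)\zeta(s)^2\leq CS^\theta\int_a^b\Big(\zeta'^2+\frac{H''}H\zeta^2\Big)=CS^\theta\int_a^bH^2\chi'^2.
\]
The equality holds because the integrands differ by $(HH'\chi^2)'$. Choose $\chi$ with $\chi(s)=1$ and with $\chi'$ proportional to $\varrho$ on each of $[a,s]$ and $[s,b]$. The last integral is then $1/\int_a^s\varrho+1/\int_s^b\varrho$, while $\zeta(s)^2=1/\varrho(s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
First take $S=t$. By convexity, the set $\{D\leq t^{-2}\}$ is an interval or is empty. So $[0,t]$ splits into at most three intervals to which Lemma \ref{local} applies. On each of them $\max\varrho/\min\varrho\leq(Rt^2)^4$. Up to sign, the two fractions in the lemma are the derivatives of $\log\int_a^s\varrho$ and $\log\int_s^b\varrho$. Integrating, and using that $\kappa$ is bounded near the endpoints, we get
\begin{equation}\label{integral}
\int_0^t\kappa(f_sw)\,ds\leq C(R,\theta)\,t^\theta\log t.
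\end{equation}
With $\theta=0$, this is (2).

Next fix $s$, and suppose that $T=\min(s,t-s)$ is large. Convexity gives $|D'|\leq2R/T$ within time $T/2$ of $s$. Put $S=(T/4R)^{1/3}$. The oscillation of $D$ on $[s-S,s+S]$ is at most $S^{-2}$. On this interval, either (i) holds, or (ii) holds with $\max D\leq2\min D$. Lemma \ref{local} with $\theta=\frac12$ gives
\begin{equation}\label{pointwise}
\kappa(f_sw)\leq CS^{-1/2}\leq CT^{-1/6}.
\end{equation}

Finally, let $2^i\leq t/2$, and apply \eqref{integral} to $[0,2^{i+1}]$ with $\theta=\ep/12$. Together with \eqref{pointwise}, it bounds the integral of $\kappa^{1+\ep}$ over $[2^i,2^{i+1}]\cap[0,t/2]$ by $C(i+1)2^{-i\ep/12}$. These bounds are summable. The half $[t/2,t]$ is symmetric, which proves (1).
\end{proof}

\section{Estimates for Type 1 and Type 2 manifolds}\label{s:type}

For any $U$, let $\Delta=\{\tau\leq1\}$, a compact subset of $\Reg$. Let $A_j$ be the set of vectors of $\Delta$ whose first return to $\Delta$ under $f_1$ occurs at time $j$. If $v\in A_j$ and $j\geq2$, then the segment $(v,j)$ lies in $U$, and the orbit leaves $U$ within time $1$ of each end.

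Now let $M$ be of Type 1 or 2, and take $U=\{|x|<r_0\}$ with $r_0$ small. Projecting the endpoints of a lifted segment to a lift of $T_0$ shows that $U$ is tight. Since $|x|$ is strictly convex along geodesics tangent to $\{|x|=r_0\}$, the function $\tau$ is continuous. Counting directions in $T_0$ at resolution $1/j$ gives $\Lambda_j(\Sing,0)\approx j^{n-2}$. By Lemma \ref{count},
\begin{equation}\label{number}
\Lambda_j(A_j,0)\leq Cj^{n-2}.
\end{equation}
A regular geodesic meets negative curvature in both time directions, so $\lambda>0$ on $\Reg$.

Riccati comparison for the level sets of $x$, as in \cite[Lemmas 4.5 and 5.4]{CKP}, shows that geodesics in $\{0<x<r_0\}$ satisfy
\begin{equation}\label{ode}
x'=\sin\phi,\qquad0\leq x''\leq Cx^{m+1},\qquad x''\geq cx^{m+1}\cos^2\phi.
\end{equation}
For Type 2, the last inequality holds only over the distinguished arc. The side $x<0$ is symmetric.

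\begin{lem}\label{typeest}
\begin{enumerate}
\item If $v\in U$ and $x_v\neq0$, then $|x_v|^{m/2}+|\phi_v|^{m/(m+2)}\leq C_0/\tau(v)$.
\item If $v\in A_j$ and $j\geq2$, the integrals of $|x|^{m/2}$ and of $|\phi|^{m/(m+2)}$ along $(v,j)$ are both at least $c\log j-C$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By symmetry, assume that $x(0)=\xi>0$ and $x'(0)\geq0$. For Type 2, a geodesic with $|\phi|\leq\pi/4$ crosses the whole arc in every time interval of some fixed length. So in both types, \eqref{ode} gives $x'(s)\geq\min(\frac12,c\xi^{m+1}(s-C))$ until the orbit leaves $U$. Hence $x$ doubles, or the orbit leaves, within time $C\xi^{-m/2}$. Summing over successive doublings, the orbit leaves $U$ within time $C\xi^{-m/2}$. This is the bound for $x_v$.

Put $\tau=\tau(v)$. We have $x(\tau/2)\geq\frac\tau2\sin|\phi_v|$ and $\tau(f_{\tau/2}v)\geq\tau/2$. The bound for $x$ then gives $|\phi_v|\leq C\tau^{-1-2/m}$.

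(2) Extend the segment to a maximal one in $U$, of length $t\geq j$. Let $\xi=\min|x|$. Consider the final stretch, on which, say, $x$ increases from $\xi$ to $r_0$, and let $A$ be the initial value of $x'$ there.

If $\xi>0$, then $A=0$, and $t\leq C\xi^{-m/2}$ by the proof of (1). If $\xi=0$, the geodesic crosses the core, and its normal speed is at least $A>0$ throughout, so $t\leq C/A$. In both cases,
\[
\xi_*:=\max(\xi,A^{2/(m+2)})\leq Ct^{-2/(m+2)}.
\]
By \eqref{ode}, $x'^2\leq A^2+Cx^{m+2}\leq C'x^{m+2}$ where $x\geq\xi_*$. Use $x$ as the variable of integration there, and note that $|\phi|\geq x'$. Each integral is then at least $c\int_{\xi_*}^{r_0}dx/x$.
\end{proof}

\section{Sufficient criteria for the pressure gap}\label{s:gap}

\subsection{Abstract results}

\begin{prop}\label{renewal}
Let $\eta,R,\rho>0$ and $P_0\in\R$. For each $j$ in a set of positive integers, let $t_j\in[j,j+1)$, and let $E_j$ be a $(t_j,\delta)$-separated set. Assume that each $w\in E_j$ $(t_j,R)$-follows a singular vector and satisfies $w,f_{t_j}w\in\Reg(\eta)$. If
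\[
\sum_j\sum_{w\in E_j}\ \inf_{u\in B_{t_j}(w,\rho)}e^{\Phi(u,t_j)-t_jP_0}=\infty,
\]
then $P(\vp)>P_0$.
\end{prop}
\begin{proof}
We may assume that $P_0=0$. Let $\ep=\min(\delta,\frac12d(\Reg(\eta),\Sing))$. Decreasing $\rho$ preserves the hypothesis, so assume that $\rho<\ep/4$. Let $\T$ be the transition time for $\eta$ and $\rho$. Let $L$ be given by Lemma \ref{near} for the $\ep$-neighborhood of $\Sing$. Keep only those $j\geq L$ that lie in one residue class modulo an integer larger than $L+1$, chosen so that the series still diverges.

Call the remaining pairs $(w,t_j)$ \emph{letters}, and denote the corresponding infimum by $a(w,t_j)$. Distinct letters $(w,t)$ and $(w',t')$ with $t\leq t'$ satisfy $d_t(w,w')\geq\ep$. This is clear if $t=t'$. Otherwise $L\leq t\leq t'-L$, so $f_tw'$ is within $\ep$ of $\Sing$, while $f_tw\in\Reg(\eta)$.

By divergence, there are a finite set of letters and $p>0$ such that the sum over these letters satisfies
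\[
\sum a(w,t)\,e^{-\T\|\vp\|-p(t+\T)}\geq1.
\]
Give a word $(w_1,t_1)\cdots(w_k,t_k)$ the length $\sum_i(t_i+\T)$, and shadow it by specification. Among the words with length in $[J,J+1)$, none is a proper prefix of another. Two of them therefore have a first differing letter, which starts at the same time in both. So the shadowing vectors are $(J,\ep/2)$-separated. By Lemma \ref{count},
\[
\sum_Je^{-pJ}\Lambda_J(T^1M,\vp)\geq c\sum_{k\geq1}\Big(\sum a(w,t)\,e^{-\T\|\vp\|-p(t+\T)}\Big)^k=\infty.
\]
Hence $P(\vp)\geq p$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that $\Phi(u,j)\geq\Phi(v,j)-D_j$ whenever $u$ $(j,R_0+1)$-follows $v\in\Sing$. If $\sum_jZ_je^{-D_j}=\infty$, then $\vp$ has a pressure gap.
\end{prop}
\begin{proof}
For large $j$, choose a $(j,\delta)$-separated subset of $\Sing$ of weight at least $\frac12\Lambda_j(\Sing,\vp)$. By Lemma \ref{count}, the map $\Pi_j$ of Lemma \ref{reg} sends a subset carrying a fixed fraction of this weight injectively onto a $(j,\delta)$-separated set $E_j$. Every $u\in B_j(\Pi_jv,\delta)$ $(j,R_0+1)$-follows $v$. Apply Proposition \ref{renewal} with $P_0=P(\Sing,\vp)$.
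\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem \ref{A}]
Let $u$ $(j,R_0+1)$-follow $v\in\Sing$. By Lemma \ref{bowen}, $\Psi(u,j)\geq\Phi(v,j)-C$. By Lemma \ref{near}, the assumed bound on $\vp-\psi$ holds along $(u,j)$ except for a bounded time. Now use Proposition \ref{key}. In case (1) we may take $D_j=C$. In case (2), let $1/q_0$ be the constant of Proposition \ref{key}(2) for $R=R_0+1$; we may then take $D_j=\log j+C$. In both cases, $\sum_jZ_je^{-D_j}=\infty$ by \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Theorem \ref{A} applies to $q\vp$ and $q\psi$ for every $q$. Uniqueness follows from \cite[Theorem A]{BCFT}. The entropy map is upper semicontinuous, so uniqueness implies differentiability of the pressure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
With $u$ as above, Lemma \ref{near} gives $\tau(f_su)\geq\min(s,j-s)-L$ for $L\leq s\leq j-L$. So Proposition \ref{criterion} applies with $D_j=2\int_0^{j/2}\omega+C$.
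\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Let $P_0=P(\Sing,\vp)$, and lift the core to $\widetilde M$. Let $g$ be a deck transformation that acts on the lift as a translation of length at least $2$ and preserves its sides. For Type 2, choose the direction of $g$ so that the mean of $\vp$ along its axis is $P_0$. Fix $p$ with $x(p)=r_0/2$. We apply Proposition \ref{renewal} to the segments $[p,g^ip]$, with $\rho<\min(\delta,r_0/4)$. They follow an axis of $g$, and their endpoints lie in some $\Reg(\eta)$.

Let $(u,t)$ be $\rho$-close to one of these segments. The set $\{0<x<r_0\}\subset\widetilde M$ is convex, so it contains the lifted segment. Thus $\tau(f_su)\geq\min(s,t-s)$. The projection of the segment to the core has length between $t-2r_0$ and $t$, and for Type 2 it is monotone. So the integral of $\vp\circ ds$ along $(u,t)$ is at least $tP_0-C$. By Lemmas \ref{near} and \ref{typeest}(1),
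\[
\Phi(u,t)\geq tP_0-2c_0C_0\log t-C.
\]
The length of $[p,g^ip]$ grows linearly in $i$, so the series diverges for $c_0=1/(2C_0)$.
\end{proof}

\section{Failure of the gap and phase transitions}\label{s:nogap}

In this section $U$ is tight, $\vp$ satisfies (P), $\vp\leq\psi$, and we normalize $P(\Sing,\vp)=0$. Put
\[
X_j=\Delta\cap f_{-j}\Delta,\qquad z_j=\Lambda_j(X_j,\vp),\qquad w_j=N\Lambda_j(A_j,\vp).
\]
Cut an orbit segment at its first and last visits to $\Delta$ at integer times. The outer pieces are trivial or lie in $U$, and a segment with no visit lies in $U$. By tightness and Lemmas \ref{count} and \ref{bowen}, the segments of length $i$ in $U$ have partition sum at most $CZ_i$. So \eqref{sub} gives
\begin{equation}\label{cut}
\Lambda_J(T^1M,\vp)\leq CZ_J+C\sum_{i+j+l=J}Z_i\,z_j\,Z_l.
\end{equation}

\begin{lem}\label{nogap}
If $\sum_jw_j<1$, then $\vp$ has no pressure gap.
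\end{lem}
\begin{proof}
Cutting at every return and using \eqref{sub}, we get $\sum_{j\geq1}z_j\leq\sum_{k\geq1}(\sum_jw_j)^k<\infty$. By \eqref{lower}, the right side of \eqref{cut} is at most $e^{o(J)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
For $v\in A_j$ we have $\tau(f_sv)\leq1+\min(s,j-s)$. Hence
\[
\Phi(v,j)\leq\Psi(v,j)-2\int_0^{j/2}\omega+2\omega(0)-\beta.
\]
As above, $\Lambda_j(A_j,\psi)\leq CZ_j$. Thus $\sum_jw_j\leq Ce^{-\beta}\Sigma$, and Lemma \ref{nogap} applies when $\beta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
Take $U$ as in Section \ref{s:type}, and $\psi=0$. Let $\chi$ be a H\"older function that is positive on $\Reg$ and equals $|x|^a+|\phi|^b$ on $U$. It is bounded below on $\{\tau\leq2\}$ by a positive constant. With Lemma \ref{typeest}(2), this gives
\begin{equation}\label{chi}
\int_0^j\chi(f_sv)\,ds\geq c\log(1+j)\qquad(v\in A_j,\ j\geq1).
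\end{equation}
Every $\vp$ as in the statement satisfies $\vp\leq-c\chi$. By \eqref{number} and \eqref{chi}, Lemma \ref{nogap} applies to $q\vp$ for large $q$. This proves the first assertion.

For the second, let $h>0$ be the topological entropy, and put
\[
\vp=-\min(\Theta\chi,h/2),
\]
where $\Theta$ will be large. Write $P(q)=P(q\vp)$. Since $P(1)>0$, there is $q_c>1$ with $P(q)>0$ for $q<q_c$ and $P(q)=0$ for $q\geq q_c$. We show that the left derivative at $q_c$ is negative.

By Lemma \ref{near}, $\vp=-\Theta\chi$ along a segment from $A_j$, except for a time bounded in terms of $\Theta$. So, for large $\Theta$,
\[
w_j\leq C_\Theta j^{-p}\quad\text{with }p=c\Theta-n+2,\qquad\sum_jw_j\leq B.
\]
Here $B$ is independent of $\Theta$, because $w_j$ is nonincreasing in $\Theta$. For $q\geq1$, the corresponding weights of $q\vp$ are at most $w_j$.

\emph{Step 1: distortion.} Let $v\in X_j$ have return times $0=s_0<\dots<s_k=j$, and put $l_i=s_i-s_{i-1}$. Fix $\rho<\frac18\min(\delta,r_0)$. We claim that there is $\ep>0$, independent of $\Theta$, such that
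\begin{equation}\label{dist}
|\Phi(u,j)-\Phi(v,j)|\leq C_\Theta\sum_{i=1}^kl_i\,e^{-2\ep\min(i,k+1-i)}\qquad\text{for }u\in B_j(v,\rho).
\end{equation}
Let $H(s)=\frac12d(\gamma_v(s),\gamma_u(\R))^2$, computed with nearby lifts. This function is convex. Within time $1$ of each $s_i$, the geodesic $\gamma_v$ reaches distance $r_0$ from the core. So on a time interval of length $r_0/4$, its $\rho$-neighborhood has uniformly negative curvature, and Hessian comparison gives $H''\geq cH$. If $H$ is monotone on such an interval, it changes there by a factor of at least $\cosh(\sqrt c\,r_0/4)$. Every fourth return gives a disjoint interval. Therefore $H(s_i)\leq Ce^{-c\min(i,k-i)}$.

Now compare $\gamma_v|_{[s_{i-1},s_i]}$ with the piece of $\gamma_u$ between the projections of its endpoints. Convexity and H\"older continuity give \eqref{dist}, since the H\"older exponent does not depend on $\Theta$.

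\emph{Step 2: a uniform upper bound.} We show that
\begin{equation}\label{upper}
\Lambda_j(X_j,q\vp)\leq C_*e^{jP(q)}\qquad(j\geq0,\ 1\leq q\leq q_c),
\end{equation}
using a decomposition in the spirit of \cite{CT}. Call a word $(l_1,\dots,l_i)$ \emph{bad} if $l_i>Le^{\ep i}$. The sum of $w_{l_1}\cdots w_{l_i}$ over all bad words is at most
\[
\sum_{i\geq1}B^{i-1}C_\Theta(Le^{\ep i})^{1-p}.
\]
Fix $\Theta$ with $p>2$ and $Be^{-\ep(p-1)}<1$. Then fix $L$ so that this sum is at most $\frac12$.

Let $\mathcal G_j\subset X_j$ consist of the vectors with $l_i\leq Le^{\ep\min(i,k+1-i)}$ for all $i$. On $\mathcal G_j$, the right side of \eqref{dist} is bounded. Since $\Delta\subset\Reg(\eta)$ for some $\eta>0$, specification lets us concatenate arbitrarily many elements of a separated subset of $\mathcal G_j$, with a bounded loss for each. The resulting orbits are $\delta/2$-separated. Hence $\Lambda_j(\mathcal G_j,q\vp)\leq Ce^{jP(q)}$, uniformly for $1\leq q\leq q_c$.

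From the word of any $v\in X_j$, remove bad initial words for as long as possible. Then remove final words whose reverse is bad, for as long as possible. What remains belongs to $\mathcal G_i$ for some $0\leq i\leq j$. The words removed at either end have total weight at most $\sum_{k\geq0}2^{-k}=2$. Since $P(q)\geq0$, \eqref{sub} yields \eqref{upper}.

\emph{Step 3: long returns are rare.} Fix $q\in[1,q_c)$. Put $y_j=e^{-jP(q)}\Lambda_j(X_j,q\vp)$ and $Y_J=\sum_{j=0}^Jy_j$. Since $P(q)>0$, \eqref{lower} and \eqref{cut} force $Y_J\to\infty$. By \eqref{upper},
\[
Y_J^2\leq2\sum_{j\leq J}y_jY_j\leq2C_*\sum_{j\leq J}(j+1)y_j.
\]
Let $X_j'\subset X_j$ be the set on which returns longer than $L_1$ occupy more than half of $[0,j]$. Let $X_j''=X_j\setminus X_j'$, and define $y_j',y_j''$ accordingly. Marking a long return and applying \eqref{sub} gives
\[
\frac j2\,y_j'\leq N\sum_{l>L_1}\sum_{i=0}^{j-l}l\,w_l\,y_i\,y_{j-l-i},
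\qquad\text{so}\qquad
\sum_{j\leq J}jy_j'\leq2NY_J^2\sum_{l>L_1}lw_l.
\]
As $p>2$, we can choose $L_1$, independently of $q$, so that the last expression is at most $Y_J^2/(4C_*)$. Since $y_j\leq y_j'+y_j''$,
\[
\sum_{j\leq J}jy_j''\geq\frac{Y_J^2}{4C_*}-Y_J\longrightarrow\infty.
\]
Thus $\limsup_j\frac1j\log\Lambda_j(X_j'',q\vp)\geq P(q)$.

A vector $v\in X_j''$ makes at least $j/(2L_1)$ returns. So $\Phi(v,j)\leq-c_*j$, with $c_*>0$ independent of $q$. It follows that $P(q-s)\geq P(q)+c_*s$ for $s>0$. Letting $q\uparrow q_c$ gives $P(q_c-s)\geq c_*s$. Hence $P$ is not differentiable at $q_c$.
\end{proof}

\section{Geometric potentials on surfaces}\label{s:surf}

On a surface, $\Sing$ has zero entropy by Ruelle's inequality. So $P(\Sing,\vp)=0$ throughout this section.

\begin{proof}[Proof of Theorem \ref{E}(1)]
The geodesics parallel to a lift of the closed singular geodesic fill a flat strip of finite, possibly zero, width. Take Fermi coordinates $(s,x)$ about a boundary line, with $x>0$ on the outer side, so that the metric is $dx^2+G^2ds^2$. Some deck transformation $g$ acts by $s\mapsto s+\ell$ with $\ell\geq2$. We have $G_{xx}=k^2G$, where $k=\sqrt{-K}$ vanishes at $x=0$. The function $k$ is Lipschitz by Glaeser's inequality \cite{Gl}.

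Fix a small $\ep>0$. Since the strip is maximal, there is a point $p$ with $K(p)<0$ and with $r=x(p)>0$ as small as we like. Choose $\rho<\min(\delta,r/2)$ so that $K<0$ on the closed $\rho$-ball about $p$. Let $\gamma$ be a geodesic segment of length $t$ whose endpoints are within $\rho$ of $p$ and $g^ip$. We claim that, for small $r$ and large $i$,
\begin{equation}\label{ten}
\int_\gamma\kappa\leq(10+O(\ep))\log t+C.
\end{equation}
Constants implicit in $O(\cdot)$ depend only on $M$ and $\ell$. Since $\kappa$ is bounded below at the ends of $\gamma$, \eqref{surf} and \eqref{ten} give $\int_\gamma\vp^u\geq-(5+O(\ep))\log t-C$. For small $\ep$, Lemma \ref{near} then gives $\int_\gamma\vp\geq-\log t-C$. So Proposition \ref{renewal} applies to the segments $[p,g^ip]$, and it remains to prove \eqref{ten}.

\emph{Step 1: the shape of $\gamma$.} We have $0<x<2r$ on $\gamma$. After a shift of $s$, the segment is a graph over an interval $[0,b+\ell]$. With primes now denoting $d/ds$,
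\[
x'=G\tan\phi,\qquad\phi'=G_x\geq0.
\]
Convexity gives $\int|\phi|=O(r)$ and $|\phi|=O(r/(1+d))$, where $d$ is the distance to the nearer end. In particular, arclength is $(1+O(r))\,ds$.

As $i\to\infty$, the segments subconverge to rays on which $\phi\leq0$. If $\phi$ vanished somewhere on such a ray, the ray would from then on be parallel to $\{x=0\}$. By maximality of the strip it would lie in $\{x=0\}$, which is false. So there is $\phi_0>0$ such that, for large $i$, $\phi\leq-\phi_0$ on $[0,\ell]$ and, symmetrically, $\phi\geq\phi_0$ on $[b,b+\ell]$.

\emph{Step 2: comparison with a translate.} On $[0,b]$, put $y(s)=x(s+\ell)-x(s)$ and $\alpha(s)=\phi(s+\ell)-\phi(s)\geq0$. Since $G$ is $\ell$-periodic in $s$,
\[
y'=a_1\alpha+a_3y,\qquad\alpha'=a_2y.
\]
Here $a_1=1+O(r)$ and $\int|a_3|=O(r)$, while $a_2$ is the mean of $G_{xx}(s,\cdot)$ between $x(s)$ and $x(s+\ell)$. Multiplying $y$ by $\exp(-\int a_3)=1+O(r)$, we may assume that $a_3=0$. Along $\gamma$ we then have
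\[
k\leq(1+O(r))\sqrt{a_2}+O(|y|),\qquad|y(s)|=O\big(r/\min(s,b-s)\big).
\]
Let $\zeta$ vanish at $0$ and $b$. Hardy's inequality gives $\int y^2\zeta^2=O(r^2)\int\zeta'^2$. So if $r$ is small in terms of $\ep$, then \eqref{index} yields, for $\zeta=y\chi$,
\[
\kappa(s)\zeta(s)^2\leq(1+\ep)\int\Big(\frac{\zeta'^2}{a_1}+a_2\zeta^2\Big)=(1+\ep)\int\frac{y^2}{a_1}\chi'^2.
\]
The two integrands differ by $(\alpha y\chi^2)'$.

The function $y$ is nondecreasing, and by Step 1 it changes sign at some $s_0$. The minimum of $\alpha$ is $\sigma:=\alpha(s_0)$, which is positive by uniqueness for linear equations. Hence $|y|\geq\sigma|s-s_0|/2$. Put $\varrho=a_1/y^2$, which is not integrable at $s_0$. For $s<s_0$, choose $\chi$ as in Lemma \ref{local}, supported in $[0,s']$, and let $s'\uparrow s_0$. We obtain $\kappa(s)\leq(1+\ep)\varrho(s)/\int_0^s\varrho$. The symmetric bound holds for $s>s_0$. Integrating, we find for every $T\geq1$ that
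\begin{equation}\label{outer}
\int_{|s-s_0|\geq T}\kappa\,ds\leq2(1+\ep)\log^+(\sigma^{-2}T^{-1})+C.
\end{equation}
If $\sigma$ exceeds a fixed small constant, the choice $T=1$ proves \eqref{ten}. So assume that $\sigma$ is small.

\emph{Step 3: the turning point.} Put $F(x)=\int_0^\ell G_x(s,x)\,ds$ and $\nu(x)=\|k(\cdot,x)\|_{L^2[0,\ell]}$. Then $\nu$ is Lipschitz, $\nu(0)=F(0)=0$, and $F'\approx\nu^2$. It follows that $\nu\leq CF^{1/3}$.

Let $\xi=\min_\gamma x$, which is attained in $[s_0,s_0+\ell]$. Since $G_x$ is nondecreasing in $x$, we have $F(\xi)\leq\sigma$. Hence
\[
\nu(\xi)\leq C\sigma^{1/3},\qquad F(\xi+\sigma^{1/3})\leq C\sigma.
\]
As long as $x\leq\xi+\sigma^{1/3}$, the angle $\phi$ therefore changes by at most $C\sigma$ per period. Take $T=c\sigma^{-1/3}$ with $c$ small. Then $x\leq\xi+\sigma^{1/3}$ and $|\phi|\leq C\sigma^{2/3}<\phi_0$ for $|s-s_0|\leq2T$. By Step 1 this window does not reach the ends of $\gamma$, so $T\leq t$.

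On the window, $k(s,x(s))\leq k(s,\xi)+C\sigma^{1/3}$, and so $\int k^2\leq C/T$. Tent functions in \eqref{index} give $\kappa\leq C/T$ for $|s-s_0|\leq T$. This range thus contributes a bounded amount. Finally, $\sigma^{-2}T^{-1}\leq Ct^5$, so \eqref{outer} proves \eqref{ten}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}(2)]
Modify the warping function in a collar of a hyperbolic surface so that $G=1+x^4$ near the central geodesic and $K<0$ off it. This surface is of Type 1 with $m=2$. Fix a small $\ep>0$, and take $U$ as in Section \ref{s:type}, with $r_0$ small in terms of $\ep$.

Along a maximal segment in $U$ of length $t$, Clairaut's relation gives $x'^2=e+(1-e)(1-G^{-2})$ for a constant $e$, where primes again denote time derivatives. Lemma \ref{typeest}(1), applied near the midpoint, gives $|e|\leq Ct^{-4}$. Hence $|x'|=(\sqrt2+O(\ep))x^2$ where $|x|\geq C_\ep/t$. Integrate this from either end. Since $K=-12x^2/G$, we get, after increasing $C_\ep$,
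\[
-K\geq(6-O(\ep))\,\tau^{-2}\qquad\text{where }C_\ep\leq\tau\leq t/C_\ep.
\]
The equation $J''=(6-O(\ep))\tau^{-2}J$ has solutions $\tau^{3-O(\ep)}$ and $\tau^{-2+O(\ep)}$. On the incoming range and on the outgoing range, compare $k^u\geq0$ with $J'/J$, where $J>0$ starts with $J'=0$. Such a $J$ is a positive combination of the two powers. It grows by a factor of at least $ct^{3-O(\ep)}$ on the way in, and $ct^{2-O(\ep)}$ on the way out. Thus
\[
\int k^u\geq(5-O(\ep))\log t-C.
\]
For $q>\frac15$ and small $\ep$, \eqref{surf} and \eqref{number} give $\sum_j\Lambda_j(A_j,q\vp^u)<\infty$. Let $\zeta\geq0$ be continuous, zero near $\Sing$, and equal to $1$ on $\{\tau\leq2\}$. By Lemma \ref{nogap}, $q\vp^u-\beta\zeta$ has no pressure gap when $\beta$ is large.
\end{proof}

\end{document}
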